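\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pcat}[1]{\lVert#1\rVert}
\newcommand{\nf}[1]{\widehat{#1}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Hereditary Obstructions to Convergent Presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Squier's theorem restricts the monoids which have a finite convergent
  presentation, but its finiteness conditions are not inherited by submonoids.
  We give two obstructions which survive every embedding. First, if a
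  cancellative monoid with a two-sided calculus of fractions embeds in a
  category, then the cohomological dimension of its localization is at most the
  Hochschild dimension of the category. It therefore bounds from below the order
  of the overlaps in any convergent presentation. Second, if a finitely
  generated group embeds in a category with a finite convergent presentation of
  subquadratic derivational complexity, then it is virtually free and its
  nontrivial torsion elements have finite centralizers. Consequently, the
  question of whether every monoid with decidable word problem embeds in one
  with a finite convergent presentation has a negative answer for presentations
  of finite dimension, and for subquadratic ones. The unrestricted question is
  not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When an algebraic structure resists rewriting techniques, a common remedy is to
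enlarge it: one adds auxiliary generators or objects, and computes in the larger
structure. The presentations modulo of Curien and Mimram~\cite{CM} are of this
kind. Their category of normal forms sits inside a larger presented category,
and is compared to a localization of it by means of a calculus of fractions. In
this article, we study what such enlargements can achieve. More precisely, we
look for properties of a convergent presentation which are \emph{hereditary}, in
the sense that they constrain the monoids embedded in the presented category,
however the embedding is chosen.

Let us recall the background. A finite convergent presentation solves the word
problem, by reduction to normal form. Squier showed that the converse fails: a
monoid with such a presentation satisfies homological and homotopical finiteness
conditions, which some finitely presented monoids with decidable word problem do
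not~\cite{Squier,SOK}. This leaves the following \emph{embedding problem}, which
goes back to the work of Bauer~\cite{Bauer}: does every finitely generated
monoid with decidable word problem embed in a monoid with a finite convergent
presentation? Finiteness conditions do not pass to submonoids. For groups,
recent work shows that they can always be achieved after an
embedding~\cite{BM,OpenAI}. Obstructions thus have to be of another nature.

As an illustration, consider the monoid $\N^d$, presented by generators
$a_1,\ldots,a_d$ and rules $a_ja_i\Rightarrow a_ia_j$ for $i<j$. The word
$a_d\ldots a_1$ contains $d-1$ redexes, each overlapping the next one.
Similarly, in the usual presentation of the group $\Z^2$, sorting a word of
length $n$ takes about $n^2$ steps. Both features might seem to be artifacts of
the encoding. With auxiliary letters, one could hope to write integers in
binary and to add them with a machine whose rules do not overlap. We show that
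neither feature can be avoided.

\begin{itemize}
\item If an Ore monoid $M$, with group of fractions $G$, embeds in a
  category~$\C$, then the cohomological dimension of $G$ is at most the
  Hochschild dimension of~$\C$ (Theorem~\ref{thm:dim}). In particular, if $\C$
  has a convergent presentation without $d$-fold overlaps, then $\cd G\leq d$.
\item If a finitely generated group $G$ embeds in a category with a finite
  convergent presentation, whose rewriting sequences from paths of length $n$
  have length $o(n^2)$, then $G$ is virtually free and its nontrivial torsion
  elements have finite centralizers (Theorem~\ref{thm:gap}).
\end{itemize}

\noindent
The embeddings are not required to preserve units, nor to have a retraction, and
the ambient category need not be cancellative. These results fall short of a
solution of the embedding problem. They answer it negatively for two large
classes of presentations, by groups whose word problem is easy.

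The relationship between the homology of a monoid and that of its subgroups has
been studied under structural hypotheses, for instance for subgroups of a
minimal ideal~\cite{GP} and for the units of special monoids~\cite{GS}. In
dimension zero, our first theorem is akin to Okni\'nski's result that a
semigroup with von Neumann regular algebra is periodic~\cite{Okninski}. Its proof
uses the classical flatness argument which identifies the cohomology of an Ore
monoid with that of its group of fractions~\cite[Chapter~X]{CE}. The second
theorem extends results of Madlener and Otto~\cite{MO} and of
Diekert~\cite{Diekert} on groups which are themselves presented by convergent
length- or weight-reducing systems. Its last step, through pushdown automata,
follows their approach. The new point is that a subquadratic bound is enough, for
an arbitrary ambient category.

We first recall convergent presentations (Section~\ref{sec:pres}), their
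dimension (Section~\ref{sec:hochschild}) and localizations of monoids
(Section~\ref{sec:ore}). We then extend the localization partially to the
ambient category (Section~\ref{sec:eval}) and use it to construct two modules
(Section~\ref{sec:modules}), from which we obtain the dimension theorem
(Section~\ref{sec:comparison}) and its consequences
(Section~\ref{sec:applications}). Finally, we measure how deeply a
multiplication modifies a normal form (Section~\ref{sec:depth}), show that this
depth is bounded in the subquadratic case (Section~\ref{sec:bounded}), and
deduce the second theorem (Section~\ref{sec:gap}).

\section{Convergent presentations of categories}

\subsection{Presentations and rewriting}
\label{sec:pres}

All categories are small, and composition is written in diagrammatic order: the
composite of $f:x\to y$ and $g:y\to z$ is $fg$. A monoid is a category with one
object.

\begin{defi}
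  A \emph{presentation} $P$ consists of a graph $(P_0,P_1)$ and a set $P_2$ of
  \emph{rules} $l\Rightarrow r$, where $l$ and $r$ are parallel paths. A
  \emph{rewriting step} replaces a path $ulv$ by $urv$, and the occurrence of
  $l$ is called a \emph{redex}. The category $\pcat P$ is the quotient of the
  category of paths by the congruence generated by the rules. The presentation
  is \emph{convergent} when rewriting is terminating and confluent, and
  \emph{finite} when $P_0$, $P_1$ and $P_2$ are.
\end{defi}

\noindent
We call the edges of a path $w$ its \emph{letters}, and write $|w|$ for their
number. A path is \emph{normal} when it contains no redex. If $P$ is convergent,
every path $w$ rewrites to a unique normal path $\nf w$, which depends only on
the morphism represented by $w$. We use the same notation $\nf f$ for the normal
path representing a morphism~$f$.

\begin{defi}
  The \emph{derivational complexity} $\dc_P(n)$ of a finite convergent
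  presentation is the greatest length of a rewriting sequence starting from a
  path of length at most~$n$.
\end{defi}

\subsection{Overlaps and dimension}
\label{sec:hochschild}

We fix a nonzero commutative ring $k$. A \emph{right module} $W$ over a category
$\C$ is a family of $k$-modules $W(y)$, with a unital and associative linear
action $W(y)\times\C(y,z)\to W(z)$. \emph{Left modules} and \emph{bimodules} are
defined similarly. The tensor product $W\otimes_\C U$ of a right and a left
module is the quotient of $\bigoplus_yW(y)\otimes_kU(y)$ by the relations
$wf\otimes u=w\otimes fu$.

The free $k$-modules $k\C(y,z)$ on the sets $\C(y,z)$ form a bimodule $k\C$. The
projective right modules are the direct summands of sums of modules $k\C(y,-)$,
and we have
\begin{equation}
  \label{eq:yoneda}
  k\C(y,-)\otimes_\C U\;\cong\;U(y).
\end{equation}

\begin{defi}
  The \emph{Hochschild dimension} $\dim_k\C$ is the least length of a projective
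  resolution of the bimodule $k\C$. The \emph{cohomological dimension} $\cd_kG$
  of a group $G$ is the least length of a projective resolution of the trivial
  $kG$-module $k$. Both may be infinite, and we omit $k$ when it is $\Z$.
\end{defi}

\begin{lem}
  \label{lem:one-sided}
  If every $W(y)$ is free over $k$, then the right module $W$ has a projective
  resolution of length at most $\dim_k\C$.
\end{lem}
\begin{proof}
  Let $B\to k\C$ be a projective resolution of bimodules. For every object $z$,
  the augmented complex $B(-,z)\to k\C(-,z)$ is exact and consists of projective
  left modules, so that it is split. Hence $W\otimes_\C B$ is a resolution of
  $W$. Its terms are projective, because tensoring $W$ with a free bimodule
  $k\C(-,y)\otimes_kk\C(y',-)$ gives $W(y)\otimes_kk\C(y',-)$.
\end{proof}

The dimension can be estimated directly on a convergent presentation.

\begin{defi}
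  An \emph{$n$-fold overlap} of $P$ is a sequence $(l_1,\ldots,l_n)$ of left
  members of rules, not necessarily distinct, such that for every $i<n$ some
  nonempty proper suffix of $l_i$ is a proper prefix of $l_{i+1}$.
\end{defi}

\begin{thm}[\cite{Anick,Kobayashi,GM}]
  \label{thm:anick}
  If $P$ is convergent and has no $d$-fold overlap, where $d\geq1$, then
  $\dim_k\pcat P\leq d$.
\end{thm}

\noindent
Namely, one may suppose that $P$ is reduced, since reducing a presentation
introduces no new left member. There is then a free bimodule resolution whose
generators in degree $n+1\geq2$ are the critical $n$-fold branchings, also known
as Anick chains, and each of them determines an $n$-fold overlap.

\subsection{Ore monoids in a category}
\label{sec:ore}

\begin{defi}
  A \emph{monoid in $\C$} is a subset $M\subseteq\C(x,x)$, for some object $x$,
  which is closed under composition and has a neutral element $e$. A monoid
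  \emph{embeds} in $\C$ when it is isomorphic to a monoid in $\C$.
\end{defi}

\noindent
The idempotent $e$ may differ from the identity of $x$. For instance, every
maximal subgroup of a monoid embeds in it.

\begin{defi}
  An \emph{Ore monoid} is a cancellative monoid $M$ such that $Ma\cap Mb$ and
  $aM\cap bM$ are nonempty for all $a,b\in M$.
\end{defi}

\noindent
Groups, commutative cancellative monoids and positive braid monoids are
examples. By Ore's theorem, such a monoid embeds in its localization
$G=M[M^{-1}]$, the \emph{group of fractions}, and $G=M^{-1}M=MM^{-1}$. The left
$kM$-module $kG$ is the directed union of the free modules $kMa^{-1}$ for
$a\in M$, and is therefore flat. Since $k\otimes_{kM}kG\cong k$, we obtain the
following well-known fact.

\begin{lem}
  \label{lem:flat}
  If $F$ is a free resolution of the trivial right $kM$-module $k$, then
  $F\otimes_{kM}kG$ is a free resolution of the trivial right $kG$-module $k$.
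\end{lem}

\section{The dimension of localizations}

In this section, we fix an Ore monoid $M\subseteq\C(x,x)$, with neutral element
$e$ and group of fractions $G$. In general, $G$ does not embed in the
localization of $\C$ at $M$, and $M$ is not a calculus of fractions in $\C$. We
therefore localize modules rather than the category itself.

\subsection{A partial evaluation}
\label{sec:eval}

\begin{defi}
  We write $Z$ for the set of those $z\in e\,\C(x,x)\,e$ such that $azb\in M$
  for some $a,b\in M$. The \emph{value} of such a morphism is
  \[
    v(z)\;=\;a^{-1}\,(azb)\,b^{-1}\;\in\;G.
  \]
\end{defi}

\begin{lem}
  \label{lem:value}
  The value does not depend on the choice of $a$ and $b$. Moreover, given
  $m,m'\in M$ and $z\in e\,\C(x,x)\,e$, we have $z\in Z$ if and only if
  $mzm'\in Z$, and in this case $v(mzm')=m\,v(z)\,m'$.
\end{lem}
\begin{proof}
  Suppose that $azb$ and $a'zb'$ belong to $M$, and choose $c,c',d,d'\in M$ with
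  $ca=c'a'$ and $bd=b'd'$. Then $c(azb)d=c'(a'zb')d'$ in $M$, and in $G$ we have
  \[
    a^{-1}(azb)b^{-1}
    =(ca)^{-1}\bigl(c(azb)d\bigr)(bd)^{-1}
    =a'^{-1}(a'zb')b'^{-1}.
  \]
  If $a(mzm')b\in M$, then the pair $(am,m'b)$ shows that $z\in Z$ and that
  $v(z)=m^{-1}v(mzm')m'^{-1}$. Conversely, if $azb\in M$, choose
  $c,c',d,d'\in M$ with $cm=c'a$ and $m'd=bd'$. Then $c(mzm')d=c'(azb)d'$
  belongs to $M$, so that $mzm'\in Z$.
\end{proof}

\subsection{Two modules}
\label{sec:modules}

For an object $y$, we let $W(y)$ be the free $k$-module on the classes $[p]$ of
morphisms $p\in e\,\C(x,y)$, for the equivalence relation generated by
$p\sim mp$ with $m\in M$. The action $[p]f=[pf]$ makes $W$ a right $\C$-module.

On the other side, we let $Y(y)$ be the set of classes $[q,g]$ of pairs in
$\C(y,x)\,e\times G$, for the equivalence relation generated by
$(qm,g)\sim(q,mg)$ with $m\in M$. The category $\C$ acts on the left and $G$ acts
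on the right, by
\[
  f\,[q,g]\,h\;=\;[fq,gh].
\]
The action of $G$ need not be free, since $\C$ need not be cancellative. We say
that an element of $Y(y)$ is \emph{degenerate} when its stabilizer in $G$ is
nontrivial. Degenerate elements are stable under $G$. They are also stable under
$\C$, because the two actions commute. Hence the quotients
\[
  U(y)\;=\;kY(y)\,/\,(\text{span of the degenerate elements})
\]
form a left $\C$-module $U$, with a commuting right action of $G$.

\begin{lem}
  \label{lem:projective}
  If $Q$ is a projective right $\C$-module, then $Q\otimes_\C U$ is a projective
  right $kG$-module.
\end{lem}
\begin{proof}
  The nondegenerate elements form a basis of $U(y)$ on which $G$ acts freely, so
  that $U(y)$ is a free $kG$-module. We conclude by~\eqref{eq:yoneda}.
\end{proof}

\noindent
The next lemma shows that discarding the degenerate elements does not affect the
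part of $\C$ on which the value is defined.

\begin{lem}
  \label{lem:augmentation}
  There is a morphism of right $kG$-modules $\varepsilon:W\otimes_\C U\to k$
  such that
  \[
    \varepsilon\bigl([p]\otimes[q,g]\bigr)\;=\;
    \begin{cases}
      1&\text{if $pq\in Z$,}\\
      0&\text{otherwise.}
    \end{cases}
  \]
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:value}, the condition $pq\in Z$ depends only on the classes
  $[p]$ and $[q,g]$. It is invariant under $G$, and is compatible with the
  relations of the tensor product since $(pf)q=p(fq)$.

  It remains to check that the formula gives $0$ when $[q,g]$ is degenerate.
  Fix~$p$. By Lemma~\ref{lem:value} again, the map $[q,g]\mapsto v(pq)\,g$ is
  well defined on the set of classes with $pq\in Z$, and it is a $G$-equivariant
  map to $G$. Since $G$ acts freely on itself, these classes have trivial
  stabilizers.
\end{proof}

\subsection{The dimension theorem}
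\label{sec:comparison}

\begin{thm}
  \label{thm:dim}
  If an Ore monoid with group of fractions $G$ embeds in a category $\C$, then
  \[
    \cd_kG\;\leq\;\dim_k\C.
  \]
\end{thm}
\begin{proof}
  Suppose that $d=\dim_k\C$ is finite. By Lemma~\ref{lem:one-sided}, the module
  $W$ has a projective resolution $Q\to W$ of length at most $d$. By
  Lemma~\ref{lem:projective}, the complex $Q\otimes_\C U$ consists of projective
  $kG$-modules, and it is augmented by the composite
  \[
    Q_0\otimes_\C U\longrightarrow W\otimes_\C U
    \overset{\varepsilon}{\longrightarrow}k.
  \]
  This complex need not be exact. We show that a resolution of $k$ is a retract
  of it up to homotopy.

  Let $F\to k$ be a free resolution of right $kM$-modules. Since $e$ is
  idempotent, $Q(x)e\to W(x)e$ is an exact augmented complex of right
  $kM$-modules. The element $[e]$ of $W(x)e$ is fixed by $M$, because
  $[e]m=[me]=[e]$. The map $k\to W(x)e$ sending $1$ to $[e]$ is thus
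  $kM$-linear, and lifts to a chain map $\varphi:F\to Q(x)e$. We define a chain
  map of $kG$-modules
  \[
    \Phi:F\otimes_{kM}kG\longrightarrow Q\otimes_\C U,
    \qquad
    \Phi(t\otimes g)=\varphi(t)\otimes[e,g].
  \]
  It is well defined, since for $m\in M$ we have
  \[
    \varphi(tm)\otimes[e,g]=\varphi(t)\otimes[m,g]=\varphi(t)\otimes[e,mg].
  \]
  It commutes with the augmentations, since $e\in Z$ gives
  $\varepsilon([e]\otimes[e,g])=1$.

  By Lemma~\ref{lem:flat}, the source of $\Phi$ is a free resolution of $k$. As
  its target consists of projective modules, the identity of $k$ lifts to a
  chain map
  \[
    \Psi:Q\otimes_\C U\longrightarrow F\otimes_{kM}kG.
  \]
  The endomorphism $\Psi\circ\Phi$ of the resolution $F\otimes_{kM}kG$ lifts the
  identity of $k$, and is therefore homotopic to the identity. It vanishes in
  degrees greater than $d$. Hence $\Ext^n_{kG}(k,A)=0$ for every $n>d$ and every
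  $kG$-module $A$, which means that $\cd_kG\leq d$.
\end{proof}

\begin{rem}
  The proof only uses the projective dimension of $W$. Thus $\cd_kG$ is also
  bounded by the right global dimension of $k\C$.
\end{rem}

\begin{rem}
  Passing to the localization is necessary. Over a field, $\N$ has dimension
  $1$, whereas its submonoid generated by $2$ and $3$ has infinite dimension,
  its algebra $k[t^2,t^3]$ being singular. Moreover, $\dim_k\C$ cannot be
  replaced by the projective dimension of the trivial module: the latter is $0$
  for every monoid with a zero, and a zero can be adjoined to any group.
\end{rem}

\subsection{Consequences for presentations}
\label{sec:applications}

Theorems~\ref{thm:anick} and~\ref{thm:dim} immediately give:

\begin{cor}
  \label{cor:overlaps}
  Let $P$ be a convergent presentation, finite or not, without $d$-fold
  overlaps. Then the group of fractions of every Ore monoid which embeds in
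  $\pcat P$ has cohomological dimension at most $d$. In particular, it is
  torsion-free, and $\N^{d+1}$ does not embed in $\pcat P$.
\end{cor}

\noindent
The presentation of $\N^d$ given in the introduction has no $d$-fold overlap, so
that the bound is optimal for every $d$.

\begin{cor}
  \label{cor:wreath}
  The wreath product $\Z\wr\Z$, which has two generators and whose word problem
  is decidable in polynomial time, embeds in no category of finite Hochschild
  dimension over $k$. Every convergent presentation of a category in which it
  embeds has overlaps of all orders.
\end{cor}
\begin{proof}
  This group contains $\Z^d$ for every $d$, and $\cd_k\Z^d=d$.
\end{proof}

\begin{exa}
  In~\cite{CM}, the exchange law of a monoidal category is handled by explicit
  relations. Consider the free strict monoidal category on one endomorphism
  $f:a\to a$. The endomorphisms of $a^{\otimes d}$ form the monoid $\N^d$.
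  Therefore, if its underlying category has a faithful functor to $\pcat P$,
  with $P$ convergent, then $P$ has overlaps of all orders. No choice of
  auxiliary objects and generators gives an explicit treatment of exchange with
  overlaps of bounded order.
\end{exa}

\begin{exa}
  Consider a monoid with a single relation $u=v$, where $u$ and $v$ are nonempty
  and no nonempty word is simultaneously a prefix and a suffix of both. Gray and
  Steinberg have shown that its Hochschild dimension is at most~$2$~\cite{GS}.
  By Theorem~\ref{thm:dim}, every finitely generated commutative cancellative
  monoid which embeds in it is isomorphic to a submonoid of $\Z^2$.
\end{exa}

\section{The cost of normalization}

In this section, we fix a finite convergent presentation $P$, and an integer
$K\geq1$ bounding the length of its left members. We also fix a group $G$ in
$\pcat P$, with neutral element $e$, and a finite generating set $S$ of $G$
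closed under inverses. We write $C$ for the greatest length of a path $\nf s$
with $s\in S$.

\subsection{Depth of a multiplication}
\label{sec:depth}

\begin{defi}
  Let $g\in G$ and $s\in S$. The \emph{right depth} $\rho(g,s)$ is the least
  length of a path $v$ such that $\nf g=uv$ and $u\,\nf{v\nf s}$ is normal. The
  \emph{left depth} $\lambda(s,g)$ is the least length of a path $u$ such that
  $\nf g=uv$ and $\nf{\nf su}\,v$ is normal.
\end{defi}

\noindent
Both are at most $|\nf g|$. The two normal paths in the definition are
$\nf{gs}$ and $\nf{sg}$ respectively. Thus $\nf{gs}$ begins with the first
$|\nf g|-\rho(g,s)$ letters of $\nf g$, and symmetrically on the left.

\begin{lem}
  \label{lem:oscillation}
  If $n=|\nf g|$, then $n\,\rho(g,s)$ and $n\,\lambda(s,g)$ are at most
  $K\dc_P((2C+1)n)$.
\end{lem}
\begin{proof}
  Consider a rewriting sequence of length $T$ from $\nf g\,\nf s$ to $\nf{gs}$.
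  At each stage, the prefix of $\nf g$ which has not yet been touched is normal.
  The next redex is not contained in it, and so takes fewer than $K$ letters
  from it. Hence $\nf g=uv$, with $|v|\leq KT$, and the whole sequence takes
  place to the right of $u$. Its last path is then $u\,\nf{v\nf s}$, which gives
  $\rho(g,s)\leq KT$.

  Now consider the path $\nf g\,(\nf s\,\nf{s^{-1}})^n$, of length at most
  $(2C+1)n$. We normalize it from left to right, one factor at a time. Since
  $gss^{-1}=g$, the above sequence can be performed $n$ times, so that
  $nT\leq\dc_P((2C+1)n)$. The case of the left depth is symmetric.
\end{proof}

The effect of a multiplication of small depth can be read on a short part of the
normal form. We state this for the left side, the other one being symmetric.

\begin{lem}
  \label{lem:local}
  Let $uv$ and $uv'$ be normal forms of elements of $G$, such that $v$ and $v'$
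  have a common prefix of length $K$. If $\nf{\nf su}\,v$ is normal, then so is
  $\nf{\nf su}\,v'$.
\end{lem}
\begin{proof}
  A redex of the second path cannot lie within $v'$, which is normal. It thus
  begins in $\nf{\nf su}$ and uses fewer than $K$ letters of $v'$. It would then
  also occur in the first path.
\end{proof}

\subsection{From sublinear to bounded depth}
\label{sec:bounded}

If $\dc_P(n)=o(n^2)$, Lemma~\ref{lem:oscillation} shows that depths are small
compared to $|\nf g|$. When $\pcat P$ is a group, one gets a constant bound by
applying the same argument to a suffix of $\nf g$. This is not possible in
general: the suffix need not represent an element of $G$, and multiplying it by
$ss^{-1}=e$ need not give it back. Instead, we use multiplications on one side to
control those on the other.

\begin{prop}
  \label{prop:bounded}
  If $\dc_P(n)=o(n^2)$, then there is a constant $D$ such that
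  $\lambda(s,g)\leq D$ and $\rho(g,s)\leq D$ for all $g\in G$ and $s\in S$.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:oscillation}, we can choose an integer $n_0\geq2K$ with
  $n_0>|\nf e|$ such that, for all $h\in G$ and $s\in S$,
  \begin{equation}
    \label{eq:sublinear}
    |\nf h|\geq n_0
    \qquad\text{implies}\qquad
    \lambda(s,h),\ \rho(h,s)\;\leq\;|\nf h|/4.
  \end{equation}
  We show that $\lambda(s,g)\leq2n_0$. This is clear if $|\nf g|<2n_0$.
  Otherwise, choose a sequence $g=g_0,g_1,\ldots,g_r=e$ with $g_{i+1}\in g_iS$,
  and let $j$ be the first index such that $|\nf{g_j}|<2n_0$. For $i<j$, the
  path $\nf{g_i}$ has length at least $2n_0$. By~\eqref{eq:sublinear}, its first
  $n_0$ letters are also the first $n_0$ letters of $\nf{g_{i+1}}$. Writing
  $h=g_j$, the paths $\nf h$ and $\nf g$ therefore have a common prefix of
  length $n_0$, and
  \[
    n_0\;\leq\;|\nf h|\;<\;2n_0.
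  \]
  By~\eqref{eq:sublinear} again, we have $\nf h=uv$, where $|u|\leq n_0/2$ and
  $\nf{\nf su}\,v$ is normal. Then $\nf g=uv'$, and the paths $v$ and $v'$ have a
  common prefix of length $n_0-|u|\geq K$. Lemma~\ref{lem:local} gives
  $\lambda(s,g)\leq n_0/2$. The bound on the right depth is obtained by
  exchanging the two sides.
\end{proof}

\subsection{The gap theorem}
\label{sec:gap}

We use the theorem of Muller and Schupp~\cite{MS}, completed by
Dunwoody~\cite{Dunwoody}: if the words representing the unit of a finitely
generated group form a context-free language, then the group is virtually free.

\begin{thm}
  \label{thm:gap}
  Let $P$ be a finite convergent presentation with $\dc_P(n)=o(n^2)$, and let
  $G$ be a finitely generated group which embeds in $\pcat P$. Then $G$ is
  virtually free, and each of its nontrivial elements of finite order has a
  finite centralizer.
\end{thm}
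\begin{proof}
  Let $D$ be given by Proposition~\ref{prop:bounded}. We describe a pushdown
  automaton reading words over $S$. After a word of value $g$ has been read, its
  stack contains $\nf g$, with the last letter on top. On reading $s$, it
  inspects the top $D+K$ letters, or the whole stack if it is shorter. It
  selects a suffix $v$, of length at most $D$, whose replacement by
  $\nf{v\nf s}$ leaves the stack normal, and performs this replacement. Such a
  suffix exists since $\rho(g,s)\leq D$. The condition involves only the
  inspected letters, so that finitely many transitions suffice. The new content
  of the stack is $\nf{gs}$, by uniqueness of normal forms. The automaton starts
  from the stack $\nf e$, and accepts when the stack is $\nf e$ at the end of
  the input. It recognizes the words of value $e$, hence $G$ is virtually free.

  Now suppose that $z\in G$ satisfies $z^r=e$, with $r\geq1$, and has an
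  infinite centralizer. We may assume that $z\in S$, choosing $D$ accordingly.
  Since $P$ is finite, there is an element $g$ commuting with $z$ such that
  \[
    |\nf g|\;\geq\;(r+2)D+K.
  \]
  We write $w_i=\nf{gz^i}$ for $0\leq i\leq r$. Multiplication by $z$ on the
  right preserves all but at most $D$ final letters, so that the paths $w_i$
  have a common prefix of length $D+K$. But $w_{i+1}$ is also obtained from
  $w_i$ by multiplication by $z$ on the left. By Lemma~\ref{lem:local}, this
  multiplication replaces the same prefix $u$, of length at most $D$, by the
  same path $\nf{\nf zu}$ for every $i$. The difference $|w_{i+1}|-|w_i|$ is thus
  independent of $i$, and it is zero since $w_r=w_0$.

  The paths $w_0$ and $w_1$ therefore have the same length $n\geq2D$, the same
  first $n-D$ letters and the same last $n-D$ letters. They are equal, so that
  $gz=g$ and $z=e$.
\end{proof}

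\begin{exa}
  Free products of finitely many finite or infinite cyclic groups have finite
  convergent length-reducing presentations, whose derivational complexity is at
  most linear. The usual presentations of $\Z^2$ and $\Z\times\Z/2\Z$, by
  commutation and cancellation rules, have quadratic derivational complexity.
  By Theorem~\ref{thm:gap}, no embedding brings it down to $o(n^2)$. The
  quadratic threshold in the theorem is thus optimal, for each of its two
  conclusions.
\end{exa}

\begin{rem}
  Convergence matters here. Goodman and Shapiro~\cite{GoSh} solve the word
  problem of every finitely generated nilpotent group by length-reducing rules
  over an extended alphabet, applied according to a fixed strategy. For a group
  containing $\Z^2$, Theorem~\ref{thm:gap} shows that this speed cannot be
  attained by a finite convergent presentation of a larger monoid.
\end{rem}

\section{Conclusion}

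We have shown that two features of a convergent presentation are constrained by
the monoids embedded in the presented category. The order of its overlaps is
bounded below in terms of the dimension of their localizations, and its
derivational complexity can be subquadratic only if all its finitely generated
subgroups are virtually free.

The embedding problem itself remains open, since finite convergent presentations
can have infinite dimension and very large complexity. Our results do restrict
the form of a positive solution. By Corollary~\ref{cor:wreath}, it cannot
consist of a deterministic machine together with a bounded number of interacting
layers of rules: already for $\Z\wr\Z$, finitely many rules have to produce
overlaps of all orders. It would be interesting to know whether a polynomial
bound on derivational complexity forces a bound on the dimension of torsion-free
subgroups, which would connect our two theorems. It would also be interesting to
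have a version of Theorem~\ref{thm:dim} for presentations of monoidal categories
in which the exchange law is kept implicit.

\end{document}
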